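\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\define}{\textbf}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\phi}{\varphi}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Mirror symmetry for elliptic genera]{Valuations on cones and mirror symmetry for elliptic genera of complete intersections}
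\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{elliptic genus, mirror symmetry, nef partitions, valuations, Gorenstein cones, Jacobi forms}

\begin{abstract}
Mirror symmetry predicts that the elliptic genera of a mirror pair of Calabi--Yau $n$-folds agree up to the sign $(-1)^n$. In high dimension this does not follow from the duality of Hodge numbers. Borisov and Libgober proved the prediction for hypersurfaces in Gorenstein toric Fano varieties. We prove it for all Batyrev--Borisov pairs of complete intersections, with no smoothness or crepant resolution hypothesis. The proof attaches to each rational cone a meromorphic function of a vector and a covector. This function is a valuation in the cone, and passing to the dual cone exchanges its two arguments. It computes the elliptic genus of a non-degenerate complete intersection in a torus, relative to a residue form. It also assigns a mirror symmetric weak Jacobi form to every reflexive Gorenstein cone.
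\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

Let $X$ be a smooth complex projective variety of dimension $n$, with tangent bundle $T$ and cotangent bundle $\Omega$. Write $y=e^{2\pi iz}$ and $q=e^{2\pi i\tau}$, where $\im\tau>0$. The \define{elliptic genus} of $X$ is
\begin{equation}\label{e:def}
\Ell(X)=y^{-n/2}\chi\Big(X,\bigotimes_{k\ge1}\Lambda_{-yq^{k-1}}\Omega\otimes\Lambda_{-y^{-1}q^k}T\otimes S_{q^k}\Omega\otimes S_{q^k}T\Big).
\end{equation}
At $q=0$ it reduces to $y^{-n/2}\sum_p(-y)^p\chi(X,\Omega^p)$. For Calabi--Yau manifolds this term determines the whole series when $n\le 11$ or $n=13$, and in no other dimension \cite{BL1}. Borisov and Libgober \cite{BL2} extended the definition to varieties with log terminal singularities. We recall what we need in Section~\ref{s:genus}.

Our goal is to compare the elliptic genera of the mirror pairs of Batyrev and Borisov. Let $M$ and $N$ be dual lattices of rank $d$. A \define{nef partition} is a collection of lattice polytopes $\Delta_1,\dots,\Delta_r\subseteq M_\R$, each containing the origin, whose Minkowski sum $\Delta$ is reflexive with respect to the origin. We assume $1\le r\le d$. General Laurent polynomials with these Newton polytopes cut out a Calabi--Yau variety $X$ of dimension $n=d-r$ in the toric variety of $\Delta$. By \cite{Bo1}, the polytopes
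\[
\nabla_j=\{v\in N_\R\mid \pair{u}{v}\ge-\delta_{ij}\text{ for all }i\text{ and all }u\in\Delta_i\}
\]
again form a nef partition, and they define the \define{mirror} $X^\vee$. In general both varieties are singular and neither has a crepant resolution. Our main result is the following.

\begin{theorem}\label{t:main}
Let $X$ and $X^\vee$ be the $n$-dimensional Calabi--Yau complete intersections associated to a pair of dual nef partitions. Then
\[
\Ell(X)=(-1)^n\Ell(X^\vee).
\]
\end{theorem}

At $q=0$ this follows from the duality of stringy Hodge numbers proved by Batyrev and Borisov \cite{BB2}. For $r=1$ it is the theorem of Borisov and Libgober \cite{BL1,BL2}, which is the closest earlier result. Their proof starts from Borisov's description of the chiral de Rham complex \cite{Bo2}. Borisov also constructed mirror isomorphic families of vertex algebras for complete intersections and for reflexive Gorenstein cones \cite{Bo2,Bo3}, which are related to the geometry through a degeneration. We make no use of these algebras and no assertion about them. The duality for invertible Landau--Ginzburg orbifolds is due to Berglund and Henningson \cite{BH}. Elliptic genera of certain complete intersections were compared with those of Landau--Ginzburg and hybrid models by Gorbounov and Ochanine \cite{GO} and by Libgober \cite{Lib}. To our knowledge, Theorem~\ref{t:main} has remained open for general nef partitions with $r\ge2$.

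When crepant resolutions exist, the theorem is a statement about Chern numbers. Such resolutions are determined only up to flops, so the natural Chern numbers to compare are those that flops preserve. All of them are mirror symmetric.

\begin{corollary}\label{c:chern}
Suppose that $X$ and $X^\vee$ have projective crepant resolutions $Y$ and $Y^\vee$. Let $c$ be a rational linear combination of Chern numbers of $n$-folds that is invariant under classical flops. Then $c(Y)=(-1)^nc(Y^\vee)$. Moreover,
\[
\chi(Y,\End T_Y)=(-1)^n\chi(Y^\vee,\End T_{Y^\vee}).
\]
\end{corollary}

Theorem~\ref{t:main} comes from an identity that holds for every rational cone. Let $\theta(x)$ be the odd Jacobi theta function, normalized by $\theta'(0)=1$, and let
\[
F(x,w)=\frac{\theta(x+w)}{\theta(x)\theta(w)}
\]
be the \define{Kronecker function}. Let $N$ and $M$ be any dual lattices, of rank $\rho\ge 1$. If a cone $\sigma\subseteq N_\R$ is spanned by a basis $v_1,\dots,v_\rho$ of $N$, with dual basis $u_1,\dots,u_\rho$, we set
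\begin{equation}\label{e:unimodular}
\Phi_\sigma(a,b)=\prod_{j=1}^\rho F(\pair{u_j}{a},\pair{b}{v_j}),\qquad (a,b)\in N_\C\times M_\C.
\end{equation}
A function of cones is a \define{valuation} if it respects all linear relations among their indicator functions.

\begin{theorem}\label{t:duality}
The assignment \eqref{e:unimodular} extends uniquely to a valuation $C\mapsto\Phi_C$ on rational cones in $N_\R$, with values in meromorphic functions on $N_\C\times M_\C$, that vanishes on cones of dimension less than $\rho$. It also vanishes on cones that contain a line. For every cone $C$, with dual cone $C^\vee\subseteq M_\R$,
\[
\Phi_C(a,b)=\Phi_{C^\vee}(b,a).
\]
\end{theorem}

\begin{example}
Subdivide the positive quadrant in $\R^2$ along the diagonal. The valuation property becomes
\begin{multline*}
F(a_1,b_1)F(a_2,b_2)=F(a_1-a_2,b_1)F(a_2,b_1+b_2)\\
+F(a_1,b_1+b_2)F(a_2-a_1,b_2),
\end{multline*}
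which is Fay's trisecant identity in genus one.
\end{example}

Sums of products of this kind occur in the theory of toric modular forms \cite{BL1,BG} and in the elliptic cocycles of Bergeron, Charollois and Garc\'ia \cite{BCG}. Their invariance under subdivision is a toric instance of the change of variables formula for elliptic genera \cite{BL2,Wang}. We give a direct proof, and our use for it is the duality. The technique of proving an identity of genera by comparing two valuations on unimodular pieces was used by Katz and Stapledon \cite[Section~5.2]{KS} for the $\chi_y$-characteristic of a hypersurface in a torus.

The link with geometry does not require reflexivity. Let $M$ have rank $d$, and let $\Delta_1,\dots,\Delta_r\subseteq M_\R$ be any lattice polytopes, with $r\le d$, whose sum contains the origin in its interior. Their \define{Cayley cone} $K\subseteq M_\R\oplus\R^r$ is spanned by the polytopes $\Delta_i\times\{e_i\}$. Put
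\[
\delta=(0;1,\dots,1)\in M\oplus\Z^r,\qquad \delta^\vee=(0;1,\dots,1)\in N\oplus\Z^r.
\]
Let $f_1,\dots,f_r$ be non-degenerate Laurent polynomials with Newton polytopes $\Delta_i$, and let $Z$ be the closure of their common zero locus in a smooth projective toric variety adapted to the $\Delta_i$ (see Section~\ref{s:ci}). Then $Z$ carries the holomorphic form
\begin{equation}\label{e:omega}
\omega=\Res\frac{d\log x_1\wedge\dots\wedge d\log x_d}{f_1\cdots f_r}.
\end{equation}
The pair $(Z,\omega)$ has an elliptic genus (Definition~\ref{d:pair}). If $Z$ is birational to a Calabi--Yau variety, this is the elliptic genus of that variety.

\begin{theorem}\label{t:formula}
With the notation above, suppose that $z\notin\Q+\Q\tau$. Then $\Phi_{K^\vee}$ is holomorphic at $(z\delta^\vee,-z\delta)$, and
\[
\Ell(Z,\omega)=\theta(-z)^{d+r}\,\Phi_{K^\vee}(z\delta^\vee,-z\delta).
\]
\end{theorem}

For a nef partition, $K^\vee$ is the Cayley cone of the mirror, so Theorem~\ref{t:main} will follow from Theorems~\ref{t:duality} and~\ref{t:formula}. The same two theorems also apply to polytopes that are not reflexive.

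\begin{corollary}\label{c:weights}
Let $w_0,\dots,w_d$ be positive integers with greatest common divisor $1$ and sum $h$. Let $p_0,\dots,p_d$ be generators of $M$ with $\sum w_jp_j=0$, and let $Z$ be a non-degenerate hypersurface whose Newton polytope is their convex hull. Then
\[
\Ell(Z,\omega)=\frac{(-1)^{d-1}}{h}\sum_{k,l=0}^{h-1}y^{-k}\prod_{j=0}^d
\frac{\theta\big(\frac{w_j}{h}(z+k\tau+l)-z\big)}{\theta\big(\frac{w_j}{h}(z+k\tau+l)\big)}.
\]
\end{corollary}

Up to the sign $(-1)^{d-1}$, the right hand side is the elliptic genus of the Landau--Ginzburg orbifold with weights $w_j/h$, as computed in \cite{KYY,BH}. Batyrev and Schaller \cite{BS} proposed the Calabi--Yau model of $Z$ as the mirror of a quasi-smooth hypersurface of degree $h$ in $\P(w_0,\dots,w_d)$, and showed that its stringy Euler number is given, up to sign, by Vafa's formula. Corollary~\ref{c:weights} is the elliptic version of that formula. It needs neither a reflexive polytope nor an invertible polynomial.

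Finally, Batyrev and Borisov \cite{BB1} formulated mirror symmetry for a class of cones larger than the Cayley cones of nef partitions, in order to include mirrors of rigid Calabi--Yau manifolds. A pointed, full-dimensional cone $K$ in a lattice of rank $\rho$ is \define{reflexive Gorenstein} if there are lattice points $\delta^\vee$ and $\delta$ that take the value $1$ on the primitive ray generators of $K$ and of $K^\vee$ respectively. Its \define{Calabi--Yau dimension} is $n=\rho-2\pair{\delta}{\delta^\vee}$. There need not be a variety attached to $K$, but there is still an elliptic genus.

\begin{theorem}\label{t:gorenstein}
Let $K$ be a reflexive Gorenstein cone of Calabi--Yau dimension $n$. Then
\[
\Ell(K):=\theta(-z)^\rho\,\Phi_{K^\vee}(z\delta^\vee,-z\delta)
\]
is a well-defined weak Jacobi form of weight $0$ and index $n/2$, and $\Ell(K)=(-1)^n\Ell(K^\vee)$.
\end{theorem}

\subsection{Organization of the paper}
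Section~\ref{s:genus} reviews theta functions and the elliptic genus of a singular variety. In Section~\ref{s:valuation} we prove Theorem~\ref{t:duality} and locate the poles of $\Phi_C$. Section~\ref{s:ci} contains the proofs of Theorem~\ref{t:formula} and Corollary~\ref{c:weights}. In Section~\ref{s:mirror} we prove Theorem~\ref{t:gorenstein}, Theorem~\ref{t:main} and Corollary~\ref{c:chern}.

\medskip
\noindent
{\it Notation and conventions.}
We write $e(x)=e^{2\pi ix}$ and $\Lambda=\Z+\Z\tau$. Cones are closed, convex, rational and polyhedral, and $[C]$ is the indicator function of $C$. A cone is \define{unimodular} if it is spanned by a basis of the lattice; in particular it is then full-dimensional. Varieties are complex and equidimensional but need not be connected. A \define{Calabi--Yau variety} is a normal projective variety with canonical singularities and trivial canonical class.

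\section{The elliptic genus}\label{s:genus}

In this section we collect the known facts that we will use.

\subsection{Theta functions}
Our normalization is
\[
\theta(x)=\theta(x,\tau)=\frac{\sin\pi x}{\pi}\prod_{k\ge1}\frac{(1-q^ke(x))(1-q^ke(-x))}{(1-q^k)^2}.
\]
This function is holomorphic in $(x,q)$ for $|q|<1$. It is odd in $x$, and its zeros are simple and lie on $\Lambda$. It satisfies
\begin{equation}\label{e:theta}
\begin{gathered}
\theta(x+1)=-\theta(x),\qquad \theta(x+\tau)=-q^{-1/2}e(-x)\theta(x),\\
\theta(x/\tau,-1/\tau)=\tau^{-1}e(x^2/2\tau)\,\theta(x,\tau).
\end{gathered}
\end{equation}
Hence
\begin{equation}\label{e:F}
\begin{gathered}
F(x,w)=F(w,x)=-F(-x,-w),\\
F(x+1,w)=F(x,w),\qquad F(x+\tau,w)=e(-w)F(x,w),\\
F(x/\tau,w/\tau;-1/\tau)=\tau\, e(xw/\tau)F(x,w;\tau).
\end{gathered}
\end{equation}
For $w\notin\Lambda$, the function $xF(x,w)$ is a power series in $x$ with constant term $1$. We will need Kronecker's expansion \cite[Chapter~VIII]{Weil}: for $w\notin\Lambda$,
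\begin{equation}\label{e:kronecker}
F(x,w)=-2\pi i\sum_{k\in\Z}e(kx)\cdot
\begin{cases}
\dfrac{1}{1-e(w+k\tau)}&\text{if }0<\im x<\im\tau,\\[3mm]
\dfrac{e(w+k\tau)}{1-e(w+k\tau)}&\text{if }-\im\tau<\im x<0.
\end{cases}
\end{equation}
Both series converge absolutely. The second case follows from the first, since $F(x,w)=e(w)F(x+\tau,w)$.

\subsection{Singular varieties}
Let $Y$ be smooth and projective of dimension $n$, with Chern roots $x_1,\dots,x_n$. By Riemann--Roch, \eqref{e:def} can be written as
\[
\Ell(Y)=\theta(-z)^n\int_Y\prod_lx_lF(x_l,-z).
\]
The formula is usually written with $x_l/2\pi i$ inside the theta functions. The two forms agree because the integral sees only the part of degree $n$.

\begin{definition}\label{d:pair}
Let $\omega$ be a holomorphic $n$-form on $Y$ that is non-zero on each component. Suppose that its divisor is $\sum_k(\alpha_k-1)E_k$, where the $E_k$ are smooth divisors meeting transversally and $\alpha_k\ge1$. We set
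\[
\Ell(Y,\omega)=\theta(-z)^n\int_Y\prod_lx_lF(x_l,-z)\prod_k\frac{F(E_k,-\alpha_kz)}{F(E_k,-z)}.
\]
\end{definition}

The factor indexed by $k$ is a power series in the class of $E_k$ with constant term $1$. It is therefore multiplicative over disjoint divisors, and we may allow $E_k$ to be disconnected or empty.

Up to normalization, $\Ell(Y,\omega)$ is the elliptic genus of the pair $(Y,-\operatorname{div}\omega)$ in the sense of Borisov and Libgober. Their invariance theorem, for which see also \cite{Wang}, gives the following.

\begin{theorem}[{\cite[Section~3]{BL2}}]\label{t:BL}
If $\pi:Y'\to Y$ is a birational morphism of smooth projective varieties, and the divisors of both $\omega$ and $\pi^*\omega$ have simple normal crossings, then $\Ell(Y',\pi^*\omega)=\Ell(Y,\omega)$.
\end{theorem}

Let $X$ be a Calabi--Yau variety and let $\omega$ generate its canonical sheaf. The \define{elliptic genus} of $X$ is $\Ell(X)=\Ell(Y,\pi^*\omega)$, where $\pi:Y\to X$ is any projective resolution on which the divisor of $\pi^*\omega$ has simple normal crossings. If $\pi$ is crepant, then $\Ell(X)=\Ell(Y)$.

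\section{An elliptic valuation on cones}\label{s:valuation}

In this section we prove Theorem~\ref{t:duality}. The lattices $N$ and $M$ are dual, of rank $\rho$. Let $\cC(N)$ be the group of functions on $N_\R$ generated by the indicator functions of cones, so that a valuation is a homomorphism defined on $\cC(N)$. Every full-dimensional cone has a subdivision into unimodular cones \cite[Section~2.6]{Ful}. Hence $\cC(N)$ is generated by the unimodular cones and the cones of dimension less than $\rho$.

We use two standard theorems. The first is due to Lawrence \cite{Law} and to Khovanski{\u\i} and Pukhlikov.

\begin{theorem}[{\cite[Theorem~VIII.3.3]{Bar}}]\label{t:lawrence}
There is a valuation $C\mapsto S(C;c)$, with values in the rational functions of $c\in M_\C/M$, with the following properties. If $C$ is pointed, then
\[
S(C;c)=\sum_{p\in C\cap N}e(\pair{c}{p})
\]
wherever the series converges absolutely. If $C$ contains a line, then $S(C;c)=0$.
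\end{theorem}

\begin{theorem}[{\cite[Theorem~IV.1.5]{Bar}}]\label{t:polar}
There is a homomorphism $\cC(N)\to\cC(M)$ that sends $[C]$ to $[C^\vee]$ for every cone $C$.
\end{theorem}

Duality exchanges cones of lower dimension with cones that contain a line. The use of this fact to compute generating functions goes back to Brion \cite{Bri}. The feature of $\Phi$ that we exploit is that it vanishes on both kinds of cone.

\subsection{Construction and duality}
Let $C$ be a full-dimensional cone, and let $\xi\in N_\R$ lie on none of its facet hyperplanes. Define the half-open cone
\[
C^\xi=\{p\in N_\R\mid p+\epsilon\xi\in C\text{ for all small }\epsilon>0\}.
\]
It is obtained from $C$ by deleting the facets whose inner normals are negative on $\xi$. By inclusion-exclusion, $[C^\xi]$ is an integer combination of indicator functions of faces of $C$, so $S(C^\xi;c)$ is defined. If $C$ contains a line, then so does each of its faces, and $S(C^\xi;c)=0$.

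The next expansion is a variant, with half-open cones, of the lattice sums in \cite{BL1,BG}.

\begin{lemma}\label{l:fourier}
Let $\sigma$ be a unimodular cone with generators $v_j$ and dual basis $u_j$. Let $(a,b)\in N_\C\times M_\C$ and $\xi=\im a$. Suppose that $0<|\pair{u_j}{\xi}|<\im\tau$ and $\pair{b}{v_j}\notin\Lambda$ for all $j$. Then
\[
\Phi_\sigma(a,b)=(-2\pi i)^\rho\sum_{m\in M}e(\pair{m}{a})\,S(\sigma^\xi;b+\tau m),
\]
and the series converges absolutely.
\end{lemma}

\begin{proof}
The lattice points of $\sigma^\xi$ are the integer combinations $\sum p_jv_j$ with $p_j\ge0$ if $\pair{u_j}{\xi}>0$ and $p_j\ge1$ if $\pair{u_j}{\xi}<0$. Therefore
\[
S(\sigma^\xi;c)=\prod_{\pair{u_j}{\xi}>0}\frac{1}{1-e(\pair{c}{v_j})}\prod_{\pair{u_j}{\xi}<0}\frac{e(\pair{c}{v_j})}{1-e(\pair{c}{v_j})}.
\]
Expand the $j$-th factor of \eqref{e:unimodular} by \eqref{e:kronecker}, with summation index $k_j$, and put $m=\sum k_ju_j$. Since $\pair{b+\tau m}{v_j}=\pair{b}{v_j}+k_j\tau$, the product of these series is the stated one.
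\end{proof}

\begin{lemma}\label{l:relation}
Let $\sigma_j$ be finitely many unimodular cones, and let $C_k$ be finitely many full-dimensional cones, each containing a line. Suppose that, for some integers $\lambda_j$ and $\mu_k$,
\[
\sum_j\lambda_j[\sigma_j]=\sum_k\mu_k[C_k]
\]
outside a finite union $H$ of linear hyperplanes. Then $\sum_j\lambda_j\Phi_{\sigma_j}=0$.
\end{lemma}

\begin{proof}
Enlarge $H$ so that it contains the facet hyperplanes of all the cones, and let $\xi\notin H$. For every $p\in N_\R$, the point $p+\epsilon\xi$ lies outside $H$ for all small $\epsilon>0$. Evaluating the relation at this point shows that
\[
\sum_j\lambda_j[\sigma_j^\xi]=\sum_k\mu_k[C_k^\xi]
\]
holds everywhere. By Theorem~\ref{t:lawrence}, the rational function $\sum_j\lambda_jS(\sigma_j^\xi;c)$ is zero.

Now take $a$ with $\xi=\im a$ small and outside $H$. Take $b$ with $\pair{b}{v}\notin\Lambda$ for every generator $v$ of every $\sigma_j$. Each $S(\sigma_j^\xi;c)$ is then regular at every point $c=b+\tau m$ with $m\in M$, and Lemma~\ref{l:fourier} gives $\sum_j\lambda_j\Phi_{\sigma_j}(a,b)=0$. Such pairs $(a,b)$ form a non-empty open set, so the meromorphic function vanishes identically.
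\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:duality}]
Any $f\in\cC(N)$ agrees, outside finitely many linear hyperplanes, with a combination $\sum\lambda_j[\sigma_j]$ of unimodular cones. Set $\Phi_f=\sum\lambda_j\Phi_{\sigma_j}$. By Lemma~\ref{l:relation}, applied with no cones $C_k$, this does not depend on the combination. It is additive in $f$ and vanishes on cones of lower dimension. By Lemma~\ref{l:relation} again, it vanishes on full-dimensional cones that contain a line. Uniqueness holds because the values on a set of generators of $\cC(N)$ are prescribed.

By Theorem~\ref{t:polar}, the assignment $C\mapsto\Phi_{C^\vee}(b,a)$ is also a valuation on cones in $N_\R$. If $\dim C<\rho$, then $C^\vee$ contains a line, so this valuation vanishes on $C$. If $\sigma$ is unimodular with generators $v_j$, then $\sigma^\vee$ is unimodular with generators $u_j$, and the symmetry of $F$ gives
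\[
\Phi_{\sigma^\vee}(b,a)=\prod_jF(\pair{b}{v_j},\pair{u_j}{a})=\Phi_\sigma(a,b).
\]
The duality now follows from uniqueness.
\end{proof}

The identities \eqref{e:F} give the following transformation laws for unimodular cones, and hence for all cones. For $p\in N$ and $m\in M$,
\begin{equation}\label{e:laws}
\begin{aligned}
\Phi_C(-a,-b)&=(-1)^\rho\Phi_C(a,b),\\
\Phi_C(a+p,b+m)&=\Phi_C(a,b),\\
\Phi_C(a+\tau p,b+\tau m)&=e\big(-\pair{b}{p}-\pair{m}{a}-\tau\pair{m}{p}\big)\Phi_C(a,b),\\
\Phi_C(a/\tau,b/\tau;-1/\tau)&=\tau^\rho e(\pair{b}{a}/\tau)\,\Phi_C(a,b;\tau).
\end{aligned}
\end{equation}
The last line uses $\sum_j\pair{u_j}{a}\pair{b}{v_j}=\pair{b}{a}$.

\subsection{Simplicial cones and poles}
The individual terms \eqref{e:unimodular} will have poles at the points where we want to evaluate $\Phi_C$. To show that these poles cancel, we first compute $\Phi$ on a simplicial cone. The result is a toric form of the McKay correspondence for elliptic genera \cite{BL3}.

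\begin{lemma}\label{l:simplicial}
Let $\sigma$ be spanned by linearly independent vectors $v_1,\dots,v_\rho\in N$, with dual basis $u_1,\dots,u_\rho\in M_\Q$. Let $G=N/\sum\Z v_j$. Then
\[
\Phi_\sigma(a,b)=\frac1{|G|}\sum_{g,g'\in G}e(\pair{b}{g})\prod_{j=1}^\rho F\big(\pair{u_j}{a+\tau g+g'},\pair{b}{v_j}\big).
\]
\end{lemma}

\begin{proof}
By \eqref{e:F}, each term is independent of the representatives of $g$ and $g'$ in $N$. Choose them in the box $\sum[0,1)v_j$. Take $b$ general, and take $a$ with $\xi=\im a$ small, general and in the interior of $\sigma$. The first case of \eqref{e:kronecker} then applies to every factor. Writing $M'=\sum\Z u_j\supseteq M$, the right hand side equals
\[
\frac{(-2\pi i)^\rho}{|G|}\sum_{m\in M'}\ \sum_{g,g'\in G}
\frac{e(\pair{m}{a})\,e(\pair{m}{g'})\,e(\pair{b+\tau m}{g})}{\prod_j\big(1-e(\pair{b+\tau m}{v_j})\big)}.
\]
The average over $g'$ removes the terms with $m\notin M$. Since $\sigma\cap N$ is the disjoint union of the sets $g+\sum\Z_{\ge0}v_j$, what remains is
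\[
(-2\pi i)^\rho\sum_{m\in M}e(\pair{m}{a})\,S(\sigma;b+\tau m).
\]
On the other hand, $\sigma=\sigma^\xi$ is the disjoint union of the half-open cones attached to the maximal cones of a unimodular subdivision. By Lemma~\ref{l:fourier}, the last expression is $\Phi_\sigma(a,b)$. Thus the two meromorphic functions agree on a non-empty open set.
\end{proof}

\begin{proposition}\label{p:poles}
Let $C$ be a pointed, full-dimensional cone. Let $V$ and $U$ be the sets of primitive ray generators of $C$ and $C^\vee$ respectively. Then
\[
H_C(a,b)=\Phi_C(a,b)\prod_{u\in U}\theta(\pair{u}{a})\prod_{v\in V}\theta(\pair{b}{v})
\]
is holomorphic in $(a,b,q)$ on $N_\C\times M_\C\times\{|q|<1\}$. Its Taylor series in $(a,b)$ at the origin has no terms of degree less than $|U|+|V|-\rho$.
\end{proposition}

\begin{proof}
First let $\tau$ vary in the upper half plane. Triangulate $C$ using only its own rays, and apply Lemma~\ref{l:simplicial} to each maximal cone. Every denominator that depends on $b$ is cleared by $\prod_{v\in V}\theta(\pair{b}{v})$. Hence $H_C$ is holomorphic outside a divisor $A$ whose components have the form $\pair{u}{a}=s+t\tau$, with $0\ne u\in M_\Q$ and $s,t\in\Q$.

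By Theorem~\ref{t:duality}, we may instead triangulate $C^\vee$. This shows that $H_C$ is holomorphic outside a divisor $B$ whose components have the form $\pair{b}{v}=s+t\tau$, with $0\ne v\in N_\Q$. The intersection $A\cap B$ has codimension two, so $H_C$ extends holomorphically across it.

By \eqref{e:unimodular}, $H_C$ is a meromorphic function of $(a,b,q)$ for $|q|<1$, and it is holomorphic at a general point of the hypersurface $q=0$. Its polar divisor is therefore empty.

Finally, \eqref{e:unimodular} gives $\Phi_C(\epsilon a,\epsilon b)=O(\epsilon^{-\rho})$ as $\epsilon\to0$, for general $(a,b)$. Hence $H_C(\epsilon a,\epsilon b)=O(\epsilon^{|U|+|V|-\rho})$, which proves the last statement.
\end{proof}

\section{Elliptic genera of complete intersections in tori}\label{s:ci}

The goal of this section is to prove Theorem~\ref{t:formula}. The lattice $M$ now has rank $d$, and $\Delta_1,\dots,\Delta_r\subseteq M_\R$ are lattice polytopes whose sum contains the origin in its interior. We put $n=d-r\ge0$.

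\subsection{Toric compactifications}
For $v\in N_\R$, set
\[
\phi_i(v)=-\min_{u\in\Delta_i}\pair{u}{v},\qquad \phi(v)=\sum_i\phi_i(v).
\]
Our hypothesis says that $\phi(v)>0$ for $v\ne0$. Choose a smooth projective fan $\Sigma$ in $N_\R$ such that every $\phi_i$ is linear on each cone. Let $\P$ be its toric variety. We index the toric divisors $D_v$ by the primitive ray generators $v$ of $\Sigma$. The divisor
\[
L_i=\sum_v\phi_i(v)D_v
\]
is base point free, and its sections are the Laurent polynomials supported on $\Delta_i$.

Laurent polynomials $f_1,\dots,f_r$ with Newton polytopes $\Delta_1,\dots,\Delta_r$ are \define{non-degenerate} \cite{Kho} if the corresponding section of $\bigoplus\mathcal O(L_i)$ is transverse to the zero section on every torus orbit of $\P$. By Bertini's theorem this holds for general coefficients. The zero locus $Z\subseteq\P$ is then smooth of dimension $n$, or empty. Its intersection with the torus is dense in it, and the divisors $D_v\cap Z$ are smooth and meet transversally.

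The invariant volume form of the torus has a simple pole along each $D_v$, and $f_i$ has order $-\phi_i(v)$ there. Hence the form \eqref{e:omega} has divisor
\begin{equation}\label{e:divisor}
\operatorname{div}\omega=\sum_v(\phi(v)-1)\,(D_v\cap Z).
\end{equation}
In particular $\omega$ is holomorphic, and Definition~\ref{d:pair} applies.

\begin{lemma}\label{l:integral}
For $z\notin\Q+\Q\tau$,
\[
\Ell(Z,\omega)=\theta(-z)^{d+r}\int_\P\prod_vD_vF(D_v,-\phi(v)z)\prod_{i=1}^rF(z-L_i,-z).
\]
\end{lemma}

\begin{proof}
Up to trivial summands, the class of $T_Z$ in $K$-theory is the restriction of $\sum_v\mathcal O(D_v)-\sum_i\mathcal O(L_i)$. The class of $Z$ in $\P$ is $\prod_iL_i$. Substituting these and \eqref{e:divisor} into Definition~\ref{d:pair}, we obtain
\[
\Ell(Z,\omega)=\theta(-z)^{n}\int_\P\prod_vD_vF(D_v,-\phi(v)z)\prod_{i=1}^r\frac1{F(L_i,-z)}.
\]
Since $\theta$ is odd,
\[
\frac1{F(x,-z)}=\frac{\theta(x)\theta(-z)}{\theta(x-z)}=\theta(-z)^2F(z-x,-z).
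\]
The lemma follows because $n+2r=d+r$.
\end{proof}

\begin{remark}
The lemma identifies $\Ell(Z,\omega)$ with an equivariant elliptic genus of the total space of $\bigoplus\mathcal O(-L_i)$, in which the parameter for scaling the fibers is set equal to $z$. This specialization is familiar from Landau--Ginzburg models \cite{Wit,Lib}.
\end{remark}

\subsection{A formula in terms of the Cayley cone}

\begin{proof}[Proof of Theorem~\ref{t:formula}]
The dual of the Cayley cone is
\[
K^\vee=\{(v;s_1,\dots,s_r)\in N_\R\oplus\R^r\mid s_i\ge\phi_i(v)\text{ for all }i\}.
\]
It is full-dimensional. The function $\pair{\delta}{(v;s)}=\sum s_i$ is positive on its non-zero elements, because $\phi(v)>0$ for $v\ne0$. Thus $K^\vee$ is pointed, and $\delta$ takes positive integer values on its primitive ray generators. Also $\delta^\vee$ takes the value $1$ on the primitive ray generators of $K$. By Proposition~\ref{p:poles}, $\Phi_{K^\vee}$ is holomorphic at $(z\delta^\vee,-z\delta)$.

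Let $\sigma$ be a maximal cone of $\Sigma$, with generators $v_1,\dots,v_d$ and dual basis $u_1,\dots,u_d$. Let $\phi_{i,\sigma}=\sum_j\phi_i(v_j)u_j\in M$ be the linear function that agrees with $\phi_i$ on $\sigma$. The part of $K^\vee$ lying over $\sigma$ is the unimodular cone with generators
\[
(v_j;\phi_1(v_j),\dots,\phi_r(v_j))\quad(1\le j\le d),\qquad (0;e_i)\quad(1\le i\le r).
\]
The dual basis consists of the vectors $(u_j;0)$ and $(-\phi_{i,\sigma};e_i)$. These cones subdivide $K^\vee$. For general $t\in N_\C$ we therefore have
\begin{multline}\label{e:fixed}
\Phi_{K^\vee}\big(z\delta^\vee+(t;0),-z\delta\big)\\
=\sum_\sigma\prod_{j=1}^dF(\pair{u_j}{t},-\phi(v_j)z)\prod_{i=1}^rF(z-\pair{\phi_{i,\sigma}}{t},-z).
\end{multline}

Now lift the integrand of Lemma~\ref{l:integral} to the completed torus-equivariant cohomology of $\P$, using the equivariant classes of the $D_v$ and the expression $L_i=\sum\phi_i(v)D_v$. At the fixed point of $\sigma$, the class $D_{v_j}$ restricts to $u_j$, the other $D_v$ restrict to zero, and $L_i$ restricts to $\phi_{i,\sigma}$. The Euler class of the tangent space is $\prod u_j$. Recall that $xF(x,w)$ equals $1$ at $x=0$. By the localization formula \cite{AB}, the equivariant integral is the expansion of the right hand side of \eqref{e:fixed}.

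The equivariant integral is a power series in $t$ whose constant term is the ordinary integral. Letting $t$ tend to zero along a general line, we conclude that the integral in Lemma~\ref{l:integral} equals $\Phi_{K^\vee}(z\delta^\vee,-z\delta)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:weights}]
Here $r=1$. By Theorem~\ref{t:formula}, Theorem~\ref{t:duality} and \eqref{e:laws},
\[
\Ell(Z,\omega)=(-1)^{d+1}\theta(-z)^{d+1}\Phi_K(z\delta,-z\delta^\vee).
\]
The cone $K$ is simplicial, with generators $(p_j;1)$, and
\[
\delta=\sum_j\frac{w_j}{h}\,(p_j;1).
\]
Since the $p_j$ generate $M$, the quotient $G$ of $M\oplus\Z$ by the vectors $(p_j;1)$ is generated by $\delta$. Its order is $h$, because the $w_j$ have no common factor. Apply Lemma~\ref{l:simplicial} with $a=z\delta$, $b=-z\delta^\vee$, $g=k\delta$ and $g'=l\delta$. Every term is regular at this point when $z\notin\Q+\Q\tau$. We have $e(\pair{b}{g})=y^{-k}$ and $\theta(-z)F(x,-z)=\theta(x-z)/\theta(x)$, and the formula follows.
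\end{proof}

\section{Reflexive Gorenstein cones and mirror symmetry}\label{s:mirror}

In this section we prove the remaining results of the introduction.

\subsection{The elliptic genus of a reflexive Gorenstein cone}
By a \define{weak Jacobi form} of weight $0$ and index $n/2$ we mean a function $E(z,\tau)$ that is holomorphic in $(z,q)$ on $\C\times\{|q|<1\}$ and satisfies
\begin{equation}\label{e:jacobi}
\begin{aligned}
E(z+1,\tau)&=(-1)^nE(z,\tau),\\
E(z+\tau,\tau)&=(-1)^nq^{-n/2}y^{-n}E(z,\tau),\\
E(z/\tau,-1/\tau)&=e(nz^2/2\tau)E(z,\tau).
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:gorenstein}]
Let $r=\pair{\delta}{\delta^\vee}$, so that $\rho=n+2r$. Let $s$ be the total number of rays of $K$ and $K^\vee$. With the notation of Proposition~\ref{p:poles}, the Gorenstein conditions give
\[
\Ell(K)=\pm\,\theta(z)^{\rho-s}H_{K^\vee}(z\delta^\vee,-z\delta).
\]
This is a meromorphic function of $(z,q)$, and it is holomorphic where $\theta(z)\ne0$. By the last statement of that proposition, it has no pole along $z=0$.

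We next check \eqref{e:jacobi} using \eqref{e:theta} and \eqref{e:laws}. Under $z\mapsto z+1$, the factor $\theta(-z)^\rho$ is multiplied by $(-1)^\rho=(-1)^n$, and $\Phi_{K^\vee}(z\delta^\vee,-z\delta)$ is unchanged. Under $z\mapsto z+\tau$, these two factors are multiplied by
\[
(-1)^\rho q^{-\rho/2}y^{-\rho}\qquad\text{and}\qquad q^ry^{2r}
\]
respectively. Under $(z,\tau)\mapsto(z/\tau,-1/\tau)$, they are multiplied by
\[
\tau^{-\rho}e(\rho z^2/2\tau)\qquad\text{and}\qquad\tau^\rho e(-rz^2/\tau).
\]
This proves \eqref{e:jacobi}. The first two laws show that there is no pole along any translate of $z=0$ by $\Lambda$. Hence $\Ell(K)$ is holomorphic, and it is a weak Jacobi form.

Replacing $K$ by $K^\vee$ exchanges $\delta$ and $\delta^\vee$. By Theorem~\ref{t:duality} and \eqref{e:laws},
\[
\Phi_K(z\delta,-z\delta^\vee)=\Phi_{K^\vee}(-z\delta^\vee,z\delta)=(-1)^\rho\Phi_{K^\vee}(z\delta^\vee,-z\delta).
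\]
Therefore $\Ell(K^\vee)=(-1)^n\Ell(K)$.
\end{proof}

\subsection{Nef partitions}
We use the following result of Batyrev and Borisov; see also \cite{BN}.

\begin{proposition}[\cite{BB1}]\label{p:cayley}
The Cayley cones of two dual nef partitions are dual to each other, under the standard pairing of $M\oplus\Z^r$ with $N\oplus\Z^r$.
\end{proposition}

In particular, the Cayley cone $K$ of a nef partition is reflexive Gorenstein. Its distinguished lattice points are $\delta=(0;1,\dots,1)$ and $\delta^\vee=(0;1,\dots,1)$, and its Calabi--Yau dimension is $d-r$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\P_\Delta$ be the toric variety of the normal fan of $\Delta=\sum\Delta_i$. Each $\phi_i$ is linear on the cones of this fan, and defines a base point free Cartier divisor on $\P_\Delta$. The variety $X$ is the intersection of general members of these linear systems, so it meets every torus orbit transversally. Hence it is locally analytically a product of a smooth variety and an affine toric variety. In particular it is normal, and its intersection with the torus is dense.

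Choose $\Sigma$, $Z$ and $\omega$ as in Section~\ref{s:ci}. The fan $\Sigma$ refines the normal fan of $\Delta$, and the induced morphism $Z\to X$ is a projective resolution. Every point of codimension one of $X$ lies in an orbit of codimension at most one, and $\P\to\P_\Delta$ is an isomorphism over the union of these orbits. Since $\Delta$ is reflexive, $\phi(v)=1$ for every primitive ray generator $v$ of its normal fan. By \eqref{e:divisor}, $\omega$ has neither zeros nor poles in codimension one on $X$. It therefore generates the canonical sheaf of $X$. As $\omega$ is holomorphic on $Z$, the singularities of $X$ are canonical. By Theorem~\ref{t:formula},
\[
\Ell(X)=\Ell(Z,\omega)=\Ell(K).
\]
The same argument applies to the dual nef partition, and with Proposition~\ref{p:cayley} it gives $\Ell(X^\vee)=\Ell(K^\vee)$. The result now follows from Theorem~\ref{t:gorenstein}.
\end{proof}

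\begin{remark}
The localization formula for $X$ approaches the point $(z\delta^\vee,-z\delta)$ by varying $a$ with $b$ fixed. After duality, the one for $X^\vee$ approaches the opposite point by varying $b$ with $a$ fixed. Proposition~\ref{p:poles} is what allows the two limits to be compared.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{c:chern}]
By Theorem~\ref{t:main}, $\Ell(Y)=(-1)^n\Ell(Y^\vee)$. Totaro \cite[Theorem~4.1]{Tot} proved that the differences of smooth projective varieties related by a classical flop span the kernel of the complex elliptic genus on the rational complex cobordism ring. Up to rescaling, that genus has characteristic power series $e^{kx}xF(x,-z)$, where $k$ is a parameter. On manifolds with $c_1=0$ the factor $e^{kx}$ has no effect. Hence $[Y]-(-1)^n[Y^\vee]$ lies in the kernel, and $c$ vanishes on it.

For the second statement, expand \eqref{e:def}. The coefficients of $y$, of $qy^{-1}$ and of $q$ in $y^{n/2}\Ell(Y)$ are respectively
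\[
-\chi(\Omega),\qquad-\chi(T),\qquad\chi(\Omega)+\chi(T)+\chi(\Omega\otimes T).
\]
Their sum is $\chi(Y,\End T_Y)$.
\end{proof}

\end{document}
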